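# Optimal Bäcklund transformations for Darboux integrable equations of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Fels constructed a rank one Bäcklund transformation to the wave equation for hyperbolic equations in the plane that are Darboux integrable at second order, provided the Vessiot algebra is not $\mathfrak{so}(3)$. We treat equations that are Darboux integrable at any order. We find the least rank of a transformation to the wave equation in three cases: the two characteristic systems have equally many integrals, the Vessiot algebra is solvable, or the equation has the form $u_{xy}=f$. In these cases $\mathfrak{so}(3)$ remains the only exception. We also decide, for every Darboux integrable equation, whether a chain of transformations of rank at most $d$ leads to the wave equation.

## 1. Introduction

Everything is real, smooth and local. Existence statements hold near generic points, meaning the points of an open dense set.

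Let $E$ be a hyperbolic second order equation in the plane, viewed as a differential system on a 7-manifold. Its $k$-th prolongation $E^{(k)}$ lives on jets of order $k+2$. Let $\mathcal W$ be the wave equation $u_{xy}=0$.

As in [1], a *Bäcklund transformation* is a common integrable extension $S_1\leftarrow B\to S_2$. It has *rank $d$* if both fibres have dimension $d$. It has *rank at most $d$* if both fibres have dimension at most $d$.

The equation is *Darboux integrable* if the method of Darboux applies to some $E^{(k)}$. Near a generic point it then has a *Vessiot algebra* $\mathfrak g$ and a *type* $(p,q)$ with $p\ge q$. The type is defined by requiring that, for large $k$, the two characteristic systems of $E^{(k)}$ have $k+3-p$ and $k+3-q$ independent first integrals. We show in §4 that
$$q\ge0,\qquad \dim\mathfrak g=p+q+1,$$
and that the method first applies at jet order $\max(2,p+1)$. The only equation of type $(0,0)$ is $\mathcal W$.

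### Previous results

- Anderson and Fels [1, Theorem 1.2] proved that an equation of type $(1,1)$ with $\mathfrak g\not\cong\mathfrak{so}(3)$ has a rank one transformation to $\mathcal W$.
- The Monge–Ampère case had been studied by Clelland and Ivey [6]. In that case $\mathfrak{so}(3)$ is a true exception [3].
- At higher order, [2, Theorem E] gives a transformation to some system with more first integrals, and [3] contains an example of a chain. Startsev [9, 10] studies special transformations of equations $u_{xy}=f$ and constructs nonlinear examples with $p$ and $q$ arbitrarily large. The classification of these equations is open [10].

The introduction of [2] records that "it is often asserted" that a chain of Bäcklund transformations takes any Darboux integrable scalar equation to the wave equation. It proposes a precise version: if $\mathfrak g$ is solvable, a rank one chain should lead to a system with one-dimensional Vessiot algebra.

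### New results

Let $E$ be Darboux integrable of type $(p,q)$ with Vessiot algebra $\mathfrak g$.

**Theorem A.** *Every Bäcklund transformation between $E$ and $\mathcal W$ has rank at least $p$. Suppose that one of the following holds:*

- *(a) $p=q$;*
- *(b) $\mathfrak g$ is solvable;*
- *(c) $E$ has the form $u_{xy}=f(x,y,u,u_x,u_y)$.*

*Then a transformation of rank $p$ exists if and only if $\mathfrak g\not\cong\mathfrak{so}(3)$. In the exceptional case $p=q=1$ and the least rank is $2$.*

The main theorem of [1] is the existence statement for $p=q=1$.

**Theorem B.** *Let $E$ have the form $u_{xy}=f(x,y,u,u_x,u_y)$.*

1. *The algebra $\mathfrak g$ is solvable, or perfect with Levi factor $\mathfrak{sl}_2(\mathbb R)$, or $\mathfrak{so}(3)$. The last case has type $(1,1)$.*
2. *If $\mathfrak g\not\cong\mathfrak{so}(3)$, then $E$ is joined to $\mathcal W$ by a chain of $p$ rank one transformations, and by no shorter one.*
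3. *Unless $\mathfrak g\cong\mathfrak{sl}_2(\mathbb R)$ and $q=0$, this chain can be chosen to pass only through equations of the same form. Each transformation then descends to a 6-manifold between the Monge–Ampère 5-manifolds.*

Define the *width* of a simple real Lie algebra to be the least codimension of a proper subalgebra. Let $\operatorname{wd}(\mathfrak g)$ be the largest width of a simple quotient of $\mathfrak g$, and put $\operatorname{wd}(\mathfrak g)=1$ if $\mathfrak g$ is solvable. By Lie's classification of actions on the line, $\operatorname{wd}(\mathfrak g)=1$ exactly when every simple Levi factor is $\mathfrak{sl}_2(\mathbb R)$.

**Theorem C.** *Let $d\ge1$. Some prolongation of $E$ is joined to some prolongation of $\mathcal W$ by a chain of transformations of rank at most $d$ if and only if $\operatorname{wd}(\mathfrak g)\le d$. If $\mathfrak g$ is solvable, all the transformations can be taken of rank exactly one.*

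The intermediate systems in Theorem C need not be scalar equations. Its last sentence proves the proposal of [2] for scalar equations, with the wave equation as endpoint. Without a hypothesis on $\mathfrak g$, rank one chains need not exist.

**Corollary D.** *Each of the widths $2,3,4,5$ occurs. The equation*
$$\bigl(u_x+(u-y^2)u_y+yu\bigr)_y=0\tag{1}$$
*is Darboux integrable at order $8$, with Vessiot algebra $\mathfrak{sl}_3(\mathbb R)$. No chain of rank one transformations joins it to $\mathcal W$, even after prolongation.*

We do not determine the least rank of a single transformation outside cases (a)–(c).

The main tool is a form of the quotient representation of Vessiot and Anderson–Fels–Vassiliou [4] that needs no prolongation (§4). In exchange, the action on each factor need not be free.

## 2. Hyperbolic systems

We shrink to open sets freely, so that all ranks are constant. For a distribution $D$, put $D^1=D+[D,D]$ and $D^2=D^1+[D,D^1]$, and let $\overline D$ be its bracket closure. We often use the following fact.

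**(P)** If $D$ is bracket generating, a subbundle of a trivial bundle that is stable under differentiation along $D$ is constant.

Indeed, the associated map to the Grassmannian is annihilated by $D$, and hence by $\overline D$.

### Extensions and prolongation

A *hyperbolic system* is a manifold $S$ with rank two distributions $C_1,C_2$ such that
$$C_1\cap C_2=0,\qquad [C_1,C_2]\subset C:=C_1\oplus C_2 .$$
This is the dual form of the definition in [5]. The differential ideal is generated algebraically by the annihilator of $C$ and by area forms of $C_1$ and $C_2$.

An *extension* of rank $d$ is a submersion $\widetilde S\to S$ with $d$-dimensional fibres that maps each $\widetilde C_a$ isomorphically onto $C_a$. These are exactly the integrable extensions of [1]. In any integrable extension the two ideals agree pointwise modulo the added 1-forms, so one is hyperbolic if the other is. Hence every system in a chain starting from $E^{(k)}$ is hyperbolic.

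A *chain* is a finite sequence of germs of Bäcklund transformations with matching base points. Its fibre product is again a Bäcklund transformation, and the fibre dimensions add. The fibre product submerses onto every member of the chain. We may therefore assume that all base points are generic.

The *prolongation* of $S$ is $S'=\mathbb P(C_1)\times_S\mathbb P(C_2)$. Choose frames $X_1,X_2$ of $C_1$ and $Y_1,Y_2$ of $C_2$. In affine fibre coordinates $s,t$, put $X=X_1+sX_2$ and $Y=Y_1+tY_2$, and write $[X,Y]=\sum\lambda_iX_i+\sum\mu_jY_j$. Then
$$C_1'=\langle\partial_s,\ X+(t\mu_1-\mu_2)\partial_t\rangle,\qquad C_2'=\langle\partial_t,\ Y+(\lambda_2-s\lambda_1)\partial_s\rangle .$$
The $\lambda_i,\mu_j$ are affine in each of $s$ and $t$. With $L_1=\langle\partial_s\rangle$, this gives
$$[C_2',L_1]\subset C_2'+L_1,\qquad [L_1,(C_1')^1]\subset (C_1')^1,\tag{2}$$
and symmetrically for $L_2=\langle\partial_t\rangle$. Moreover, $(C_a')^1$ has rank 3 and projects onto $C_a$, and $(C_1')^1\oplus(C_2')^1$ is the preimage of $C$. Lifting the frames shows that an extension prolongs to an extension of the same rank.

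### The Vessiot algebra

Call $S$ *Darboux* if $\overline{C_1}\cap C_2=\overline{C_2}\cap C_1=0$ at generic points. This is the usual condition for the method of Darboux. Put $r_a=\operatorname{rank}\overline{C_a}$ and $r=\operatorname{rank}\overline C$.

**Lemma 2.1.** *$S$ is Darboux if and only if $r-r_a\ge2$ for $a=1,2$.*

*Proof.* Necessity is clear. The distribution $\overline{C_1}+C_2$ is invariant under $C_1$, and hence under $\overline{C_1}$. If $\overline{C_1}\cap C_2\ne0$, its rank is at most $r_1+1$. It is then involutive, so $r\le r_1+1$. The case $a=2$ is symmetric. ∎

Let $S$ be Darboux. Choose first integrals $x^1,x^2$ of $C_2$ that are independent on $C_1$, and let $X_1,X_2$ be the dual frame of $C_1$. Choose $y^j$ and $Y_j$ symmetrically. The bracket $[X_i,Y_j]$ lies in $C$ and kills these four functions, so it vanishes.

Thus the real Lie algebras $\mathfrak L_1$ and $\mathfrak L_2$ generated by the $X_i$ and by the $Y_j$ commute. They span $\overline{C_1}$ and $\overline{C_2}$, and $\overline C=\overline{C_1}+\overline{C_2}$.

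Let $V=\overline{C_1}\cap\overline{C_2}$, and let $\Lambda$ be the leaf of $\overline{C_2}$ through a generic point $o$. Define $\mathfrak{vess}(S)$ to be the Lie algebra of germs at $o$ of vector fields on $\Lambda$ that are tangent to $V$ and preserve $C_2$. These are the tangential symmetries of Vassiliou and Eendebak [7].

**Lemma 2.2.** *Evaluation $\mathfrak{vess}(S)\to V_o$ is bijective. The elements of $\mathfrak{vess}(S)$ are the restrictions to $\Lambda$ of the fields $Z\in\mathfrak L_1$ with $Z(o)\in V_o$.*

*Proof.* An element of $\mathfrak{vess}(S)$ kills $y^1,y^2$, so it commutes with $Y_1,Y_2$. Their flows are locally transitive on $\Lambda$, so the element is determined by its value at $o$.

Conversely, each vector of $V_o$ is the value of some $Z\in\mathfrak L_1$. The same flows preserve $Z$ and $\overline{C_2}$. Hence $Z$ is tangent to $V$ along $\Lambda$. ∎

In the commuting frames, $C_1'=\langle\partial_s,X_1+sX_2\rangle$ and $C_2'=\langle\partial_t,Y_1+tY_2\rangle$. So prolonging a Darboux system raises each $r_a$ by one, raises $r$ by two, and does not change $\mathfrak{vess}$.

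The next lemma extends [2, Theorems B and C]. It does not assume maximal compatibility.

**Lemma 2.3.** *Let $\pi:\widetilde S\to S$ be an extension of rank $d$.*

1. *We have $r_a\le\tilde r_a\le r_a+d$ and $r\le \tilde r\le r+d$.*
2. *If $\widetilde S$ is Darboux, so is $S^{(d)}$.*
3. *If $S$ is Darboux, so is $\widetilde S$. There is then a homomorphism $\mathfrak{vess}(\widetilde S)\to\mathfrak{vess}(S)$ whose kernel has dimension at most $d$ and whose image has codimension at most $d$.*

*Proof.* (1) Sections of $C_a$ lift to $\pi$-related sections of $\widetilde C_a$. So $d\pi$ maps each bracket closure onto the corresponding one.

(2) After $d$ prolongations, $\tilde r-\tilde r_a\ge d+2$. Apply (1) and Lemma 2.1.

(3) First integrals pull back, so $\widetilde S$ is Darboux. Using the lifted frames in Lemma 2.2, we see that push-forward is a homomorphism. Under evaluation it becomes $d\pi:\widetilde V\to V$, whose kernel has dimension at most $d$.

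Choose linear lifts $\sigma_a$ of $V_o$ into the bracket closure of $\widetilde C_a$. Then $\sigma_1-\sigma_2$ takes values in $\ker d\pi$. Its kernel has codimension at most $d$ and lies in $d\pi(\widetilde V)$. ∎

## 3. Symmetries of rank two distributions

A *factor* is a manifold $M$ with a bracket generating distribution $D$ of rank two. Its prolongation is $M'=\mathbb P(D)$. An example is the jet space $J^k=J^k(\mathbb R,\mathbb R)$, of dimension $k+2$. A product of two factors is a hyperbolic system, and $(M_1\times M_2)'=M_1'\times M_2'$.

A finite-dimensional Lie algebra $\mathfrak a$ of infinitesimal symmetries is *faithful* if no nonzero element vanishes on a nonempty open set. It is *transverse* if evaluation into $TM/D$ is injective at each point. For hyperbolic systems, replace $D$ by $C$.

The local quotient by a transverse algebra is again a factor, or a hyperbolic system. Taking such quotients commutes with prolongation. For a subalgebra $\mathfrak b\subset\mathfrak a$, the map $S/\mathfrak b\to S/\mathfrak a$ is an extension of rank $\dim\mathfrak a/\mathfrak b$ [1, Theorem 3.1]. We also write $\mathfrak a$ for the distribution that it spans.

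**Lemma 3.1.** *Let $\mathfrak a$ be faithful of dimension $k$ on a factor of dimension $m$. At generic points,*
$$\operatorname{rank}(\mathfrak a+D)=\min(k+2,m),\qquad \operatorname{rank}(\mathfrak a+D^1)=\min(k+3,m).$$
*In particular, $\mathfrak a$ is generically transverse if $k\le m-2$.*

*Proof.* Both formulas are clear where $\mathfrak a+D=TM$, so suppose $\mathfrak a+D\ne TM$. Then $D^1\not\subset\mathfrak a+D$, since otherwise $\mathfrak a+D$ would be involutive. It remains to prove transversality.

Let $Z_i$ be a basis of $\mathfrak a$. Consider a relation $\sum f^iZ_i=U$ with $U$ a section of $D$. If $U\neq0$, bracketing with an independent section of $D$ gives $D^1\subset\mathfrak a+D$. So $U=0$ in every relation.

Bracketing with a section $X$ of $D$ now shows that $(Xf^i)$ is again a relation. By (P), the relations form a constant subspace of $\mathfrak a$. It is zero by faithfulness. ∎

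**Lemma 3.2.**

1. *If $\mathfrak h$ is faithful on $M$ and $\mathfrak n$ is a transverse ideal, then $\mathfrak h/\mathfrak n$ is faithful on $M/\mathfrak n$.*
2. *Let $\mathfrak a$ be faithful on $M$ and transverse on $M^{(k)}$, with $\dim\mathfrak a\ge\dim M-4$. Then $M^{(k)}/\mathfrak a$ is generically a jet space.*
3. *A faithful one-dimensional algebra on $J^k$, $k\ge1$, is generically equivalent to translation of the dependent variable.*

*Proof.* (1) Suppose $\xi\in\mathfrak h$ equals $\sum f^iZ_i$ on an open set, where the $Z_i$ are a basis of $\mathfrak n$. Bracketing with a section $X$ of $D$ and using transversality gives $Xf^i=0$. So the $f^i$ are constant and $\xi\in\mathfrak n$.

(2) By Lemma 3.1, the first prolongation on which $\mathfrak a$ is transverse has a quotient of dimension at most 4. This is $J^0$, $J^1$ or $J^2$, by the normal forms of Darboux and Engel. Now prolong.

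(3) The generator is a prolonged contact field on $J^1$. At a generic point it is transverse to the contact plane, so it is the Reeb field of a contact form. Apply Darboux's theorem. ∎

With the diagonal translation action, the substitution $u=f(x)-g(y)$ gives
$$\mathcal W^{(k)}=(J^{k+2}\times J^{k+2})/\mathbb R.\tag{3}$$
The map $f\mapsto f+f'$ defines a submersion
$$J^{k+1}\to J^k\tag{4}$$
with one-dimensional fibres. It is an isomorphism on the distributions and commutes with translations.

**Lemma 3.3.** *If a compact semisimple algebra $\mathfrak c$ is faithful on a factor $M$, then $\dim\mathfrak c\le\dim M+1$.*

*Proof.* Let $\mathfrak i$ be the isotropy algebra at a generic point $o$. Since $\mathfrak c$ has finitely many ideals, we may assume that $\mathfrak i$ contains no nonzero ideal of $\mathfrak c$.

The algebra $\mathfrak i$ acts by skew maps on the tangent space $\mathfrak i^\perp$ of the orbit. The kernel of this action is an ideal of $\mathfrak c$, so it is zero. The action on the normal space is trivial, because nearby orbits form a foliation. Thus every nonzero $\xi\in\mathfrak i$ acts on $T_oM$ with purely imaginary eigenvalues, not all zero.

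If $\xi$ were nilpotent on $D_o$, bracket generation would make it nilpotent on $T_oM$. So $\xi$ has no real eigenvalue on $D_o$. But if $\dim\mathfrak i\ge2$, some nonzero $\xi$ acts on $D_o$ by a triangular matrix. Hence $\dim\mathfrak i\le1$. ∎

## 4. The quotient representation without prolongation

**Proposition 4.1.** *Let $S$ be a hyperbolic system with $\overline C=TS$. Suppose that $S^{(k)}$ is Darboux, with Vessiot algebra $\mathfrak g$. Then generically*
$$S=(M_1\times M_2)/\mathfrak g,$$
*where $\mathfrak g$ is faithful on each factor and its diagonal action is transverse.*

*Proof.* **Step 1: $k=0$.** This is the quotient theorem of [4]. We give a short proof in the present notation.

Let $M_a$ be the leaf of $\overline{C_a}$ through $o$. Let $\rho_1,\rho_2$ be the local quotient maps of $S$ by $\overline{C_2},\overline{C_1}$ respectively. Consider the manifold
$$\Gamma=\{(z_1,z_2,z)\in M_1\times M_2\times S:\ \rho_1(z_1)=\rho_1(z),\ \rho_2(z_2)=\rho_2(z)\}.$$
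Elements of $\mathfrak L_1$ are $\rho_1$-projectable and $\rho_2$-vertical. Their coefficients in a frame of $\overline{C_1}$ chosen from $\mathfrak L_1$ are killed by the $Y_j$, so they are functions of $\rho_1$. The symmetric statements hold for $\mathfrak L_2$.

Hence the fields $(Z,0,Z)$ for $Z\in\mathfrak L_1$ and $(0,Z,Z)$ for $Z\in\mathfrak L_2$ span an involutive distribution of rank $r_1+r_2$ on $\Gamma$. Its leaf through $(o,o,o)$ is the graph of an extension $\varphi:M_1\times M_2\to S$. At $(o,o)$ we have $d\varphi(v_1,v_2)=v_1+v_2$.

For $v\in V_o$, Lemma 2.2 and its mirror image give fields $\xi_1$ on $M_1$ and $\xi_2$ on $M_2$ with values $-v$ and $v$. The field $(\xi_1,\xi_2)$ commutes with all $X_i,Y_j$ and is $\varphi$-vertical at $(o,o)$. The flows of the $X_i,Y_j$ are locally transitive and preserve $\ker d\varphi$, so the field is vertical everywhere.

These are all the vertical fields commuting with the $X_i,Y_j$, since such a field is determined by one value. They therefore form a Lie algebra spanning $\ker d\varphi$. It acts freely on each factor, and the second projection identifies it with $\mathfrak{vess}(S)$.

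**Step 2: removing one prolongation.** Suppose $\varphi:M_1\times M_2\to S'$ is a representation as in the statement. Lift $L_1$ to a line field $\widetilde L_1\subset D_1$ on the product. By the first formula in (2) and by (P), this line field does not depend on the point of $M_2$. So it is a $\mathfrak g$-invariant line field on $M_1$.

The map $d\varphi$ takes $D_1^1\oplus D_2^1$ onto a distribution of rank 6. Hence
$$\text{the sum }\ \mathfrak g+D_1^1+D_2^1\ \text{ is direct.}\tag{5}$$

We claim that $\widetilde L_1$ preserves $D_1^1$. Let $w$ and $U$ be sections of $\widetilde L_1$ and $D_1^1$ on $M_1$. By the second formula in (2), on the product we have
$$[w,U]=\sum f^iZ_i+U',$$
where the $Z_i$ are a basis of $\mathfrak g$ and $U'\in D_1^1$. Bracket this with a section $Y$ of $D_2$ on $M_2$. By (5), $Yf^i=0$, so the $f^i$ are functions on $M_1$.

The $M_2$-component of the displayed equation now says that $\sum f^i(z_1)Z_i$ vanishes on $M_2$ for each $z_1$. Faithfulness gives $f^i=0$, which proves the claim.

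Thus $N_1=M_1/\widetilde L_1$ is a factor with distribution $D_1^1/\widetilde L_1$. Since $[\widetilde L_1,D_1]\not\subset D_1$, the natural map $M_1\to N_1'$ is a local isomorphism. So $\mathfrak g$ is faithful on $N_1$. Define $N_2$ likewise.

By (5), $\mathfrak g$ is transverse on $N_1\times N_2$. The composite $M_1\times M_2\to S'\to S$ descends to a $\mathfrak g$-invariant extension $N_1\times N_2\to S$ of rank $\dim\mathfrak g$. This is a representation of $S$. Apply this step $k$ times. ∎

For a scalar equation $E$, the structure equations of [8], recalled in [1, Theorem 5.1], give $\overline C=TE$ and $\operatorname{rank}C_a^2\ge4$. So Proposition 4.1 applies to any Darboux integrable $E$, and both factors have dimension at least 4.

The converse needs only a dimension count.

**Proposition 4.2.** *Let $p,q\ge0$. Let $\mathfrak g$, of dimension $n=p+q+1$, be faithful on factors $M_1,M_2$ of dimensions $p+4$ and $q+4$. Then generically the diagonal action is free, (5) holds, and $S=(M_1\times M_2)/\mathfrak g$ is a hyperbolic second order equation. It is Darboux integrable, with Vessiot algebra $\mathfrak g$ and type $(p,q)$ up to order.*

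*Proof.* **Transversality.** Put $F=\mathfrak g+D_1^1+D_2^1$. Its rank is at most $n+6$, while the product has dimension $n+7$. We claim that
$$D_1^2\not\subset F,\qquad D_2^2\not\subset F.\tag{6}$$
If $D_1^2\subset F$ on an open set, then $F$ is $D_1$-invariant and so contains $TM_1$. But $\dim M_2\le n+3$, so $\mathfrak g+D_2^1=TM_2$ on $M_2$ by Lemma 3.1. Then $F$ is the whole tangent bundle, a contradiction. The other case is symmetric.

Put $F_0=\mathfrak g+D_1+D_2^1$. Since $[D_1,F_0]\subset F$, (6) gives $D_1^1\not\subset F_0$.

Now consider a relation $\sum f^iZ_i=U_1+U_2$ with $U_a\in D_a^1$. Then $U_1\in F_0$, so $U_1\in D_1$. If $U_1\ne0$, bracketing with an independent section of $D_1$ on $M_1$ gives $D_1^1\subset F_0$. Hence $U_1=0$, and likewise $U_2=0$. As in Lemma 3.1, the relations are then stable under $D_1+D_2$, hence constant, hence zero. This proves freeness and (5).

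**Recognition of the equation.** This part is the classical argument of Vessiot. The system $S$ has dimension 7, and $C^1=C_1^1\oplus C_2^1$ is the kernel of a 1-form $\theta$.

The two summands are $d\theta$-orthogonal, because upstairs they are spanned by commuting fields. On $C_a^1$ the form $d\theta$ is nonzero by (6), and $C_a$ is isotropic. So its kernel on $C_a^1$ is a line $K_a\subset C_a$. Therefore $S/(K_1+K_2)$ is a contact 5-manifold, and $C$ projects to Lagrangian planes in it.

Since $[K_a,C_a]\not\subset C$, the resulting map from $S$ to the bundle of Lagrangian planes is an immersion. That bundle is locally $J^2(\mathbb R^2,\mathbb R)$. Thus $S$ is a hypersurface in it, carrying the induced contact distribution $C$. This equation is hyperbolic, with characteristic distributions $C_1,C_2$.

**Invariants.** For $k\ge\max(p,q)-1$, Lemma 3.1 shows that $\mathfrak g$ is transverse on each $M_a^{(k)}$. On $S^{(k)}$, the closure $\overline{C_a}$ is then the isomorphic image of $TM_a^{(k)}$, and it meets the other characteristic distribution trivially. So $S^{(k)}$ is Darboux, with
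$$r=7+2k,\qquad r_1=p+4+k,\qquad r_2=q+4+k.\tag{7}$$
This gives the type. A leaf of $\overline{C_2}$ is a copy of $M_2^{(k)}$, on which $V$ is spanned by $\mathfrak g$. So $\mathfrak{vess}=\mathfrak g$ by Lemma 2.2. ∎

Once a system is Darboux, $r-r_a$ grows by one at each prolongation. So (7) and Lemma 2.1 show that no earlier prolongation is Darboux. If $p=q=0$, Lemma 3.2 and (3) give $S\cong\mathcal W$. This proves the statements about type in §1.

## 5. Proof of Theorem A in cases (a) and (b)

### The lower bound

Let $B$ be a transformation of rank $d$ between $E$ and $\mathcal W$. For large $k$, (7) and Lemma 2.3(1) give
$$p+4+k\le r_1(B^{(k)})\le 4+k+d .$$
Hence $d\ge p$.

### Two reductions

Let $S=(M_1\times M_2)/\mathfrak g$. Suppose that subalgebras $\mathfrak h,\mathfrak n_1,\mathfrak n_2$ of $\mathfrak g$ satisfy
$$[\mathfrak h,\mathfrak n_a]\subset\mathfrak n_a,\qquad \mathfrak h\cap\mathfrak n_1=\mathfrak h\cap\mathfrak n_2=:\mathfrak n_0 .$$
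Suppose also that $\mathfrak n_a$ is transverse on $M_a$, and that $\mathfrak h/\mathfrak n_0$ is transverse on the product of the quotients. Then $(\mathfrak n_1\times\mathfrak n_2)+\mathfrak h$ is a transverse algebra containing the diagonal $\mathfrak h$. We obtain a Bäcklund transformation
$$S\ \longleftarrow\ (M_1\times M_2)/\mathfrak h\ \longrightarrow\ (M_1/\mathfrak n_1\times M_2/\mathfrak n_2)\big/(\mathfrak h/\mathfrak n_0).\tag{8}$$
This generalizes the construction in [1, §5.2].

For $S=E$ we use two special cases. In both, Lemmas 3.1 and 3.2(1) and Proposition 4.2 supply the transversality. They also show that the right side of (8) is again a scalar equation.

- **Move I.** Let $\mathfrak n$ be an ideal of $\mathfrak h$, with $\dim\mathfrak n=\operatorname{codim}\mathfrak h=d\le q$. Take $\mathfrak n_1=\mathfrak n_2=\mathfrak n$. This gives a transformation of rank $d$ to an equation of type $(p-d,q-d)$ with algebra $\mathfrak h/\mathfrak n$.
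- **Move II.** Let $\mathfrak g=\mathfrak h\ltimes\mathfrak n$, with $\dim\mathfrak n=d\le p$. Take $\mathfrak n_1=\mathfrak n$ and $\mathfrak n_2=0$. This gives a transformation of rank $d$ to an equation of type $(p-d,q)$ with algebra $\mathfrak h$.

### Case (b)

**Lemma 5.1.** *A real solvable algebra of dimension at least 2 has a subalgebra $\mathfrak h$ of codimension one such that $\mathfrak h$ has a one-dimensional ideal $\mathfrak n$.*

*Proof.* Lie's theorem gives $0\ne v\in\mathfrak g_{\mathbb C}$ with $[\xi,v]=\lambda(\xi)v$ for all $\xi\in\mathfrak g$.

If $\lambda$ is real, choose $v$ real and put $\mathfrak n=\mathbb Rv$. Let $\mathfrak h$ be the preimage of a codimension one ideal of $\mathfrak g/\mathfrak n$.

Otherwise put $\mathfrak h=\ker\operatorname{Im}\lambda$. It contains $[\mathfrak g,\mathfrak g]$, and hence the nonzero vector $\operatorname{Re}v$. This vector spans an ideal of $\mathfrak h$. ∎

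Apply Move I with $d=1$ a total of $q$ times. We reach type $(p-q,0)$ with a solvable algebra of dimension $p-q+1$. This algebra has the form $\mathbb R\ltimes\mathfrak n$, so Move II of rank $p-q$ leads to $\mathcal W$. The composite has rank $p$.

### Case (a)

Here $\dim\mathfrak g=2p+1$. Assume $\mathfrak g\not\cong\mathfrak{so}(3)$. It suffices to find a subalgebra $\mathfrak h$ of dimension $p+1$ with $[\mathfrak h,\mathfrak h]\ne\mathfrak h$. Such a subalgebra has an ideal of dimension $p$, and Move I with $d=p$ leads to $\mathcal W$.

Take the restricted root decomposition of a Levi subalgebra:
$$\mathfrak u^-\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak u .$$
Here $\mathfrak m+\mathfrak a+\mathfrak u$ is a minimal parabolic subalgebra, $\mathfrak m$ is compact, and $\dim\mathfrak u^-=\dim\mathfrak u$. Write $\mathfrak m=\mathfrak z\oplus\mathfrak c$, with $\mathfrak z$ its centre and $\mathfrak c$ semisimple. The algebra
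$$\mathfrak r=\mathfrak z+\mathfrak a+\mathfrak u+\operatorname{rad}\mathfrak g$$
is solvable and is normalized by $\mathfrak c$. If $\dim\mathfrak r\ge p+1$, it contains a solvable subalgebra of dimension $p+1$, and we are done.

Otherwise put $j=p+1-\dim\mathfrak r\ge1$ and $e=\dim(\mathfrak z+\mathfrak a+\operatorname{rad}\mathfrak g)$. From $2p+1=2\dim\mathfrak r-e+\dim\mathfrak c$ we get
$$\dim\mathfrak c=2j-1+e .$$
By Lemmas 3.1 and 3.2(1), $\mathfrak c$ is faithful on $M_1/\mathfrak r$, which has dimension $j+3$. Lemma 3.3 gives $\dim\mathfrak c\le j+4$. Hence $j+e\le5$ and $1\le\dim\mathfrak c\le9$.

The table lists all the possibilities. In all but one, it gives a subalgebra $\mathfrak c_0\subset\mathfrak c$ of dimension $j$.

| $\mathfrak c$ | $(j,e)$ | $\mathfrak c_0$ |
|---|---|---|
| $\mathfrak{so}(3)$ | $(1,2)$ | $\mathbb R$ |
| $\mathfrak{so}(3)$ | $(2,0)$ | none |
| $\mathfrak{so}(3)^2$ | $(2,3)$ | $\mathbb R^2$ |
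| $\mathfrak{so}(3)^2$ | $(3,1)$ | $\mathfrak{so}(3)$ |
| $\mathfrak{su}(3)$ | $(4,1)$ | $\mathfrak u(2)$ |
| $\mathfrak{so}(3)^3$ | $(5,0)$ | $\mathfrak{so}(3)\oplus\mathbb R^2$ |

In the second row, $e=0$ forces $\mathfrak a=0$ and hence $\mathfrak u=0$. Then $\mathfrak g=\mathfrak{so}(3)$, which we excluded.

In the other rows take $\mathfrak h=\mathfrak c_0+\mathfrak r$. It is not perfect whenever $\mathfrak c_0$ is not, so only the fourth row needs an argument. If $\mathfrak z+\mathfrak a\ne0$, then $\mathfrak h$ maps onto this abelian algebra. Otherwise $\mathfrak r=\operatorname{rad}\mathfrak g$ is a line, and $\mathfrak h=\mathfrak{so}(3)\oplus\mathbb R$. This proves existence.

Finally let $\mathfrak g=\mathfrak{so}(3)$, so that $p=q=1$. Its width is 2, so rank one is impossible by the necessity part of Theorem C, proved independently in §7. For a line $\mathfrak t\subset\mathfrak g$, the maps
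$$E\leftarrow(M_1\times M_2)/\mathfrak t\to M_1/\mathfrak t\times M_2/\mathfrak t=J^2\times J^2\to\mathcal W$$
give a transformation of rank 2. ∎

Case (c) follows from Theorem B by composing the chain.

## 6. Proof of Theorem B

### 6.1 Factors with an invariant independent variable

The equation $u_{xy}=f$ is the prolongation of a Monge–Ampère system on a 5-manifold. In coordinates $(x,y,u,P,Q)$, that system is
$$C_1=\langle\partial_P,\ \partial_x+P\partial_u+f\partial_Q\rangle,\qquad C_2=\langle\partial_Q,\ \partial_y+Q\partial_u+f\partial_P\rangle.\tag{9}$$
Proposition 4.1 represents it as $(N_1\times N_2)/\mathfrak g$, with $\dim N_1=p+3$ and $\dim N_2=q+3$. Since $x$ is a first integral of $C_2$, it becomes a $\mathfrak g$-invariant function on $N_1$, with $dx|_{D_1}\ne0$. The same holds for $y$ on $N_2$.

Conversely, take faithful actions with these dimensions and with such invariant functions. Apply Proposition 4.2 to $N_1',N_2'$. By (5), $\mathfrak g$ is transverse on $N_1\times N_2$. The lines $K_a$ in that proof are the fibre directions of $N_a'\to N_a$. So on $(N_1\times N_2)/\mathfrak g$ the distribution $C$ is contact, and $C_1,C_2$ are symplectically orthogonal.

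The line fields $D_1\cap\ker dx$ and $D_2\cap\ker dy$ span a Legendre foliation on the quotient. Take first integrals $x,y,u$ of this foliation. The contact form is then a multiple of $du-P\,dx-Q\,dy$. Orthogonality, together with $C_1\subset\ker dy$ and $C_2\subset\ker dx$, forces the form (9).

Moves I and II can be performed on the $N_a$, and $x,y$ descend to the quotients. Thus *both moves preserve the form $u_{xy}=f$, and for $d=1$ they descend to 6-manifolds.*

### 6.2 A curve of subalgebras

Call a smooth curve $c$ in a Lie algebra of dimension $n$ *nondegenerate* if $c,c',\dots,c^{(n-1)}$ is everywhere a basis. Call it an *$\ell$-curve* if, in addition,
$$V_i=\langle c,\dots,c^{(i-1)}\rangle$$
is a subalgebra for every $i\le\ell$. We allow complex Lie algebras, with a real parameter.

**Lemma 6.1.** *If $p\ge2$, then $\mathfrak g$ contains a $p$-curve.*

*Proof.* Write $N=N_2$ and $N^{(-1)}=N/(D_2\cap\ker dy)$. Consider the tower $N^{(j)}$, $j\ge-1$, with $y$ as independent variable. The total derivative $\mathsf D$, normalized by $\mathsf Dy=1$, takes functions on $N^{(j)}$ to functions on $N^{(j+1)}$. It commutes with $\mathfrak g$.

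Let $\mathfrak i_j$ be the isotropy algebra at a point of $N^{(j)}$. Since $\mathfrak g$ kills $y$, an element is tangent to the distribution of $N^{(j+1)}$ at a point exactly when it lies in $\mathfrak i_j$. Lemma 3.1 therefore gives
$$\dim\mathfrak i_j=p-1-j\qquad(-1\le j\le p-1).$$

Let $\xi$ be a $\mathfrak g$-valued function on the tower with values in $\mathfrak i_{j+1}$. For any function $h$ on $N^{(j)}$,
$$0=\mathsf D(\xi h)=(\mathsf D\xi)h+\xi(\mathsf Dh)=(\mathsf D\xi)h .$$
So $\mathsf D\xi\in\mathfrak i_j$. Let $c$ span $\mathfrak i_{p-2}$. For $i\le p$, the vectors $c,\dots,\mathsf D^{i-1}c$ then lie in the $i$-dimensional subalgebra $\mathfrak i_{p-1-i}$.

It remains to prove nondegeneracy. On a suitable open set of a high prolongation, the span $U$ of all the $\mathsf D^ic$ is a $\mathsf D$-stable subbundle of $\mathfrak g$. It is constant by (P). So $U$ is the span of the isotropy algebras $\mathfrak i_{p-2}$ over an open set. The flows of $\mathfrak g$ conjugate these algebras, so $U$ is an ideal.

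If $U\ne\mathfrak g$, then $\dim U\le p+q=\dim N^{(p-1)}-2$. By Lemma 3.1, $U$ is then transverse on $N^{(p-1)}$. This contradicts $0\neq c\in U\cap\mathfrak i_{p-2}$. Hence $U=\mathfrak g$. Restrict $c$ to an integral curve through a generic point. ∎

**Lemma 6.2.** *Suppose $\mathfrak l$ contains an $\ell$-curve. Then every quotient of $\mathfrak l$ contains an $\ell$-curve, and every subalgebra of codimension $k<\ell$ contains an $(\ell-k)$-curve. The algebra $\mathfrak{gl}_2(\mathbb C)$ contains no 2-curve.*

*Proof.* The image of a nondegenerate curve under a linear surjection is nondegenerate on some subinterval. Otherwise its Wronskian would vanish identically, and the curve would lie in a hyperplane on a subinterval. This proves the claim for quotients.

For a subalgebra $\mathfrak p$ of codimension $k$, the same fact gives $\mathfrak l=V_k\oplus\mathfrak p$ on a subinterval. Choose $\tilde c\in\mathfrak p$ with $\tilde c\equiv c^{(k)}\pmod{V_k}$. Its osculating spaces are $V_{k+i}\cap\mathfrak p$, so it is an $(\ell-k)$-curve.

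Now let $c$ be a 2-curve in $\mathfrak{gl}_2(\mathbb C)$, with $[c,c']=\alpha c+\beta c'$. Differentiating gives $[c,c'']\equiv\beta c''\pmod{V_2}$. So $\operatorname{ad}c$ has eigenvalues $0,\beta,\beta$ on $V_3$. Its full spectrum has the form $0,0,\mu,-\mu$, so $\beta=0$.

Taking traces gives $\alpha=0$ on a subinterval where $\operatorname{tr}c\ne0$. There the traceless parts of $c$ and $c'$ commute, so they are proportional. This contradicts nondegeneracy. ∎

### 6.3 Proof of part 1

If $p\le1$, then $\dim\mathfrak g\le3$ and the claim is clear. So let $p\ge2$.

Let $\mathfrak s=(\mathfrak g/\operatorname{rad}\mathfrak g)_{\mathbb C}$ have dimension $\sigma$ and rank $\rho$. It contains a $p$-curve, and $p\ge(\sigma-1)/2$ because $p\ge q$.

Suppose $\rho\ge2$. Adding one negative simple root space to a Borel subalgebra gives a subalgebra of codimension $k=(\sigma-\rho)/2-1$. This subalgebra maps onto $\mathfrak{gl}_2(\mathbb C)$. But
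$$p-k\ge(\rho+1)/2>1,$$
which contradicts Lemma 6.2. Hence $\rho\le1$.

The algebra $\mathfrak{so}(3)$ has no two-dimensional subalgebra, so by Lemma 6.2 it is not a quotient of $\mathfrak g$. If the Levi factor is $\mathfrak{sl}_2(\mathbb R)$ and $\mathfrak g$ is not perfect, then $\mathfrak g$ maps onto $\mathfrak{sl}_2(\mathbb R)\oplus\mathbb R$. This again contradicts Lemma 6.2. ∎

### 6.4 Proof of parts 2 and 3

A shorter chain would have a composite of rank less than $p$, contradicting §5. We construct the chain by induction on $p$. The case $p=0$ is $\mathcal W$.

**Suppose $q\ge1$.** If $\mathfrak g$ is solvable, use Lemma 5.1 and Move I with $d=1$.

Otherwise $\mathfrak g$ is perfect with Levi factor $\mathfrak{sl}_2(\mathbb R)$. Take $\mathfrak h=\mathfrak b+\operatorname{rad}\mathfrak g$, where $\mathfrak b$ is a Borel subalgebra of the Levi factor. If the radical is zero, put $\mathfrak n=[\mathfrak b,\mathfrak b]$.

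If the radical is nonzero, choose a minimal ideal of $\mathfrak g$ inside it. The radical equals $[\mathfrak g,\operatorname{rad}\mathfrak g]$, so it acts trivially on this irreducible module. Let $\mathfrak n$ be the highest weight line of the module. In either case Move I applies with $d=1$, and the new algebra is solvable.

**Suppose $q=0$ and $p\ge1$.** Then $\mathfrak g$ acts faithfully on the surface $N_2^{(-1)}$, tangentially to the lines $y=\text{const}$. Near a generic point it is transitive on each line. By Lie's classification, its image on each line is $\mathbb R$, $\mathfrak{aff}(1)$ or $\mathfrak{sl}_2(\mathbb R)$. The kernels of these restriction maps have zero intersection.

If $\mathfrak g$ is solvable, choose a minimal family of these maps that is jointly injective. The intersection of all their kernels but the last is a nonzero ideal of $\mathfrak g$. It embeds as an ideal in the last image, so it contains a one-dimensional ideal $\mathfrak n$ of $\mathfrak g$ that maps onto the translations. Let $\mathfrak h$ be the preimage of a subalgebra complementary to the translations. Then $\mathfrak g=\mathfrak h\ltimes\mathfrak n$, and Move II applies with $d=1$.

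If $\mathfrak g$ is not solvable, it is perfect, so every image is $\mathfrak{sl}_2(\mathbb R)$. Every kernel then contains the radical, which is therefore zero. So $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$ and $p=2$. This case can occur only at the start of the chain, since all later algebras are solvable.

In this case apply (8) to $N_1',N_2'$ with $\mathfrak h=\mathfrak b$ and $\mathfrak n_1=\mathfrak n_2=[\mathfrak b,\mathfrak b]$. By Lemma 3.2, this gives a rank one transformation to $(J^3\times J^1)/\mathbb R$. By (4), a second rank one transformation is
$$(J^3\times J^1)/\mathbb R\ \leftarrow\ (J^3\times J^2)/\mathbb R\ \to\ (J^2\times J^2)/\mathbb R=\mathcal W .$$

In all other cases only Moves I and II were used, so §6.1 gives part 3. ∎

## 7. Proofs of Theorem C and Corollary D

**Lemma 7.1.** *For $d\ge1$, we have $\operatorname{wd}(\mathfrak g)\le d$ if and only if there is a flag of subalgebras from $0$ to $\mathfrak g$ in which each step has codimension at most $d$.*

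*Proof.* Given a flag, project it to a simple quotient. The largest proper image has codimension at most $d$.

Conversely, it suffices to find in each nonzero subalgebra $\mathfrak f$ a proper subalgebra of codimension at most $d$. This is clear if $\mathfrak f$ is solvable. Otherwise $\mathfrak f$ has nonzero image in some simple quotient $\mathfrak s$ of $\mathfrak g$.

Choose a proper subalgebra of $\mathfrak s$ of codimension at most $d$. The intersection of its conjugates is a proper ideal, hence zero. So some conjugate does not contain the image of $\mathfrak f$. Take the preimage of that conjugate in $\mathfrak f$. ∎

**Necessity in Theorem C.** The flag condition passes to subalgebras and quotients. It also passes from a subalgebra of codimension at most $d$ to the whole algebra, and from a quotient by an ideal of dimension at most $d$ to the whole algebra. So for a homomorphism as in Lemma 2.3(3), the source has width at most $d$ if and only if the target does.

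Given a chain, Lemma 2.3 lets us prolong it until every member is Darboux. The condition $\operatorname{wd}\le d$ then propagates along the chain from $\mathfrak{vess}(\mathcal W)=\mathbb R$ to $\mathfrak g$.

**Sufficiency.** Choose $k$ large and write $E^{(k)}=(M_1\times M_2)/\mathfrak g$, with $\mathfrak g$ transverse on each factor. Let $(\mathfrak f_i)$ be a flag as in Lemma 7.1.

The systems $(M_1\times M_2)/\mathfrak f_i$ join $E^{(k)}$ to $M_1\times M_2$ by extensions of rank at most $d$. Now divide each factor in turn by the successive $\mathfrak f_i$. We reach $M_1/\mathfrak g\times M_2/\mathfrak g$, which is a product of jet spaces by Lemma 3.2(2). The maps (4) and (3) join this product to $\mathcal W$. Each extension used is a Bäcklund transformation whose other map is the identity.

**The solvable case.** Let $n=\dim\mathfrak g$ and $s=\lfloor n/2\rfloor$, so that $s\ge q$. Repeated use of Lemma 5.1 gives a flag with $\dim\mathfrak f_i=i$, in which $\mathfrak f_i$ is an ideal of $\mathfrak f_{n-i}$ for $i\le s$. By (8), $s$ transformations of rank one lead from $E^{(k)}$ to
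$$(M_1/\mathfrak f_s\times M_2/\mathfrak f_s)\big/(\mathfrak f_{n-s}/\mathfrak f_s).$$
By Lemma 3.2(2), $M_2/\mathfrak f_s=J^b$ for some $b$.

If $n$ is even, this system is the product $M_1/\mathfrak f_s\times J^b$. If $n$ is odd, that product is a rank one transformation from this system to $M_1/\mathfrak f_{s+1}\times J^b$. In either case continue with the rank one transformations
$$M_1/\mathfrak f_i\times J^j\ \leftarrow\ M_1/\mathfrak f_i\times J^{j+1}\ \to\ M_1/\mathfrak f_{i+1}\times J^{j+1}.$$
We arrive at a product of jet spaces of total dimension $7+2k$. Steps of the same kind, using (4) on both factors, lead to $J^{k+1}\times J^{k+2}$. Finally, $J^{k+2}\times J^{k+2}$ is a rank one transformation from this system to $\mathcal W^{(k)}$. ∎

**Proof of Corollary D.** Every real semisimple Lie algebra has two generators (Kuranishi [11]). So its group $G$ is a factor with a left-invariant distribution.

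Suppose $\mathfrak g$ is also faithful on a factor of dimension $m$, with $4\le m\le7$. Pair that factor with $G^{(7-m)}$. Proposition 4.2 then gives a scalar equation with Vessiot algebra $\mathfrak g$. We use the following actions.

| $\mathfrak g$ | factor | $m$ | dimension of a largest proper subalgebra | width |
|---|---|---|---|---|
| $\mathfrak{sl}_3(\mathbb R)$ | 2-jets of curves in $\mathbb{RP}^2$ | 4 | 6 | 2 |
| $\mathfrak{sp}_4(\mathbb R)$ | prolonged contact $\mathbb{RP}^3$ | 4 | 7 | 3 |
| $\mathfrak{su}(3)$ | $SU(3)/U(1)$ | 7 | 4 | 4 |
| split $\mathfrak g_2$ | Hilbert–Cartan equation | 5 | 9 | 5 |

In the third row, $U(1)$ is generated by $\operatorname{diag}(i,0,-i)$. The invariant plane is spanned by $v-v^*$ and $i(v+v^*)$, where $v=E_{12}+2E_{23}$. The element $[v,v^*]=\operatorname{diag}(1,3,-4)$ has distinct eigenvalues on $E_{12}$ and $E_{23}$, so this plane generates $\mathfrak{su}(3)$.

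For equation (1), consider the projective vector fields
$$T=\partial_u,\qquad Z=(u-y^2)\partial_y-yu\,\partial_u .$$
We have $A:=[T,Z]=\partial_y-y\partial_u$ and $[A,Z]=-3y\partial_y$. Decomposing $A$ and $Z$ under $\operatorname{ad}(y\partial_y)$ yields $\partial_y$, $y\partial_u$, $u\partial_y$ and $y^2\partial_y+yu\partial_u$. Hence $T$ and $Z$ generate $\mathfrak{sl}_3(\mathbb R)$.

Let $N_2=J^1$, with coordinates $(y,u,Q)$. Let $N_1=\{(x,w,g)\}=\mathbb R^2\times SL_3(\mathbb R)$, with the bracket generating distribution
$$D_1=\langle\partial_w,\ \partial_x+(Z+wT)g\rangle .$$
The group acts on $N_1\times N_2$ by $h\cdot(x,w,g,z)=(x,w,gh^{-1},hz)$. The quotient map is $(x,w,gz)$.

On the quotient, $C_2$ has first integrals $x$ and $w$, and $C$ is the kernel of
$$du-Q\,dy-\bigl(w-yu-(u-y^2)Q\bigr)\,dx .$$
So this is the Monge–Ampère system $dx\wedge dw=0$ with $w=u_x+(u-y^2)u_y+yu$, which is (1).

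The prolonged factors have dimensions 11 and 4. By Proposition 4.2, equation (1) has type $(7,0)$ and Vessiot algebra $\mathfrak{sl}_3(\mathbb R)$. The width is 2, so Theorem C excludes chains of rank one. ∎
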